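\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\title[Positivity of the spt-crank]{Positivity of the spt-crank of partitions without repeated odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, overpartition pairs, smallest parts functions, spt-crank, $M_2$-rank, rank and crank moments}
\subjclass[2020]{Primary 11P81, 05A17, Secondary 33D15, 05A20}

\begin{document}

\begin{abstract}
Garvan and Jennings-Shaffer attached an spt-crank to partitions without repeated
odd parts and conjectured that its generating function has nonnegative
coefficients. We prove this conjecture and determine which coefficients vanish.
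It is one case of a positivity theorem for a two-parameter spt-crank that also
contains the spt-cranks of partitions and of overpartitions. We further show
that the coefficients decrease in steps of two away from the center, and we
deduce an inequality between ranks and cranks for every convex test function.
\end{abstract}

\maketitle

\section{Introduction}

Ranks and cranks entered the theory of partitions as a way to explain
congruences. Ramanujan showed that $p(5n+4)$, $p(7n+5)$, and $p(11n+6)$ are
divisible by $5$, $7$, and $11$ respectively, where $p(n)$ counts the partitions
of $n$. Dyson \cite{Dyson} asked for statistics that sort these partitions into
classes of equal size. His rank, the largest part minus the number of parts,
does so for the moduli $5$ and $7$, and the crank of Andrews and Garvan
\cite{AG} does so for all three. The crank was first found as a signed count of
vector partitions \cite{Garvan1}, and many later cranks were found the same way.
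A signed count can describe a division into classes only if it is never
negative, so each such construction leaves a positivity problem behind.

An important example comes from the smallest parts function $\mathrm{spt}(n)$ of
Andrews \cite{Andrews}, which counts each partition of $n$ once for every
occurrence of its smallest part. The partitions $3$, $2+1$, and $1+1+1$ give
$\mathrm{spt}(3)=1+1+3=5$. To write down the generating functions we use, for
$n\in\{0,1,2,\dots\}\cup\{\infty\}$, the products
\begin{align*}
(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i),\qquad
(x_1,\dots,x_k;q)_n=(x_1;q)_n\cdots(x_k;q)_n,
\end{align*}
and we omit the base when it is $q$. Andrews, Garvan, and Liang \cite{AGL}
explained congruences for $\mathrm{spt}(n)$ modulo $5$ and $7$ with the
spt-crank, given by
\begin{align}\label{EqS}
S(z;q)=\sum_{n=1}^\infty\frac{q^n(q^{n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty}
=\sum_{n=1}^\infty\sum_{m=-\infty}^\infty N_S(m,n)z^mq^n,
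\end{align}
and they proved that $N_S(m,n)\ge0$. Andrews, Dyson, and Rhoades \cite{ADR}
conjectured that $N_S(m,n)$ is unimodal in $m$, which was proved by Chen, Ji,
and Zang \cite{CJZ}.

Partitions without repeated odd parts have a parallel theory. Their natural rank
is the $M_2$-rank of Berkovich and Garvan \cite{BG}, which is half the largest
part, rounded up, minus the number of parts. Their smallest parts function
$\mathrm{M2spt}(n)$ counts the occurrences of the smallest part in those
partitions of $n$ that have no repeated odd part and have even smallest part.
For $n=7$ these are $5+2$ and $3+2+2$, so $\mathrm{M2spt}(7)=3$. Garvan and
Jennings-Shaffer \cite{GJS} introduced the spt-crank
\begin{align}\label{EqS2}
S2(z;q)
&=\sum_{n=1}^\infty
\frac{q^{2n}(q^{2n+2},-q^{2n+1};q^2)_\infty}{(zq^{2n},z^{-1}q^{2n};q^2)_\infty}
=\sum_{n=1}^\infty\sum_{m=-\infty}^\infty N_{S2}(m,n)z^mq^n\\
&=q^2+(z+1+z^{-1})q^4+q^5+(z^2+z+1+z^{-1}+z^{-2})q^6+(z+1+z^{-1})q^7+\cdots
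\nonumber
\end{align}
and used it to refine the congruences
\begin{align*}
\mathrm{M2spt}(3n+1)\equiv0\pmod 3,\qquad
\mathrm{M2spt}(5n+1)\equiv\mathrm{M2spt}(5n+3)\equiv0\pmod 5.
\end{align*}
In the same article they treated three spt-cranks of overpartitions, for which
every summand of the defining series has nonnegative coefficients. They pointed
out that this fails for \eqref{EqS2}. For instance, the summand with $n=2$
contains $-q^{10}$. On numerical evidence they conjectured that nevertheless
$N_{S2}(m,n)\ge0$ for all $m$ and $n$ \cite[Conjecture 1]{GJS}. A later
conjecture of theirs, about two different spt-crank-type functions, was recently
proved by He and Liu \cite{HL} by counting lattice points.

We prove the conjecture on $N_{S2}(m,n)$ by placing \eqref{EqS2} in the family
\begin{align}\label{EqFamily}
\cS(a,b,z;q)
=\sum_{n=1}^\infty
\frac{q^n(q^{n+1},-aq^{n+1},-bq^{n+1})_\infty}{(zq^n,z^{-1}q^n,abq^{n+1})_\infty}
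=\sum_{\substack{r,s,n\ge0\\ m\in\Z}}N_{\cS}(r,s,m,n)a^rb^sz^mq^n.
\end{align}
At $z=1$ this is the two-parameter smallest parts function that Bringmann,
Lovejoy, and Osburn \cite{BLO} associated to overpartition pairs. We have
$S(z;q)=\cS(0,0,z;q)$ and $S2(z;q)=\cS(q^{-1},0,z;q^2)$, while $\cS(1,0,z;q)$ is
the spt-crank of overpartitions from \cite{GJS}. Our two main theorems treat
first the conjecture and then the whole family.

\begin{theorem}\label{TheoremM2}
Let $m$ and $n$ be integers with $n\ge0$.
\begin{enumerate}
\item We have $N_{S2}(m,n)\ge0$. The inequality is strict if and only if
\begin{align*}
n\ge\begin{cases}2|m|+2&\text{if $n$ is even},\\ 2|m|+5&\text{if $n$ is odd}.\end{cases}
\end{align*}
\item If $m\ge0$, then $N_{S2}(m,n)\ge N_{S2}(m+2,n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{TheoremFamily}
Let $r$, $s$, $m$, and $n$ be integers with $r,s,n\ge0$.
\begin{enumerate}
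\item We have $N_{\cS}(r,s,m,n)\ge0$. The inequality is strict if and only if
\begin{align*}
n\ge|m|+1+2\max(r,s)+\binom{|r-s|}{2}.
\end{align*}
\item If $m\ge0$, then $N_{\cS}(r,s,m,n)\ge N_{\cS}(r,s,m+2,n)$.
\end{enumerate}
\end{theorem}

Part (1) of each theorem rests only on classical $q$-series transformations, so
the case $r=s=0$ gives another proof of the theorem of Andrews, Garvan, and
Liang. Part (2) uses the theorem of Chen, Ji, and Zang for the case $r=s=0$. In
that case their theorem is stronger, since it has $m+1$ in place of $m+2$, and
we do not prove this stronger form for other $r$ and $s$.

The spt-crank measures the difference between a rank and a crank, and so these
theorems yield inequalities between the two. Let $N2(m,n)$ count the partitions
of $n$ without repeated odd parts that have $M_2$-rank $m$, and let $M2(m,n)$ be
the residual crank count of \cite{GJS}. The generating functions are
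(see \cite{LO} for the first)
\begin{align}
\sum_{m,n}N2(m,n)z^mq^n
&=\sum_{n=0}^\infty\frac{q^{n^2}(-q;q^2)_n}{(zq^2,z^{-1}q^2;q^2)_n},
\label{EqM2Rank}\\
\sum_{m,n}M2(m,n)z^mq^n
&=\frac{(-q,q^2;q^2)_\infty}{(zq^2,z^{-1}q^2;q^2)_\infty}.
\label{EqM2Crank}
\end{align}

\begin{theorem}\label{TheoremMoments}
For every convex function $\varphi:\Z\to\mathbb{R}$ and every $n\ge0$,
\begin{align*}
\sum_{m=-\infty}^\infty\varphi(m)M2(m,n)\ge\sum_{m=-\infty}^\infty\varphi(m)N2(m,n).
\end{align*}
Moreover, for every real $\rho\ge1$ and every $n\ge2$ other than $n=3$,
\begin{align*}
\sum_{m=1}^\infty m^\rho M2(m,n)>\sum_{m=1}^\infty m^\rho N2(m,n).
\end{align*}
\end{theorem}

For ordinary partitions, inequalities of this kind were proved for the even
moments by Garvan \cite{Garvan2} and for the positive odd moments by Andrews,
Chan, and Kim \cite{ACK}. The case of Theorem \ref{TheoremMoments} where $\rho$
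is an even integer is due to Jennings-Shaffer \cite{JS}.

Section 2 collects the transformations we need and a summation by parts that
preserves positivity. Section 3 reduces $\cS(a,b,z;q)$ to a single sequence of
series and expands each of them in finite products. Section 4 computes the
coefficients of these products and proves the required inequalities for them.
Theorems \ref{TheoremM2} and \ref{TheoremFamily} are proved in Section 5, and
Theorem \ref{TheoremMoments} in Section 6. Section 7 records two further
consequences.

\section{Preliminaries}

Our generating functions are power series in $q$ whose coefficients are
polynomials in $a$, $b$, $z$, and $z^{-1}$. Every infinite sum of such series
below converges as a formal power series in $q$, which justifies rearranging it.
The analytic transformations are applied with $|z|=1$ and $|q|$ small. We write
$[z^m]F$ for the coefficient of $z^m$ in $F$.

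\subsection{Basic hypergeometric series}
The formulas quoted here are in Appendices II and III of \cite{GR}. For $|x|<1$
and $N\ge1$, the $q$-binomial theorem gives
\begin{align}\label{EqEuler}
(-x)_\infty=\sum_{i=0}^\infty\frac{q^{\binom i2}x^i}{(q)_i},\qquad
\frac1{(x)_\infty}=\sum_{i=0}^\infty\frac{x^i}{(q)_i},\qquad
\frac1{(x)_N}=\sum_{i=0}^\infty\frac{(q^N)_i}{(q)_i}x^i.
\end{align}
We set
\begin{align*}
{}_2\phi_1(A,B;C;x)=\sum_{j=0}^\infty\frac{(A,B)_j}{(q,C)_j}x^j.
\end{align*}
Heine's transformation \cite[(III.1)]{GR}, valid for $|x|,|B|<1$, and Jackson's
transformation \cite[(III.4)]{GR}, valid for $|x|<1$, are
\begin{align}
{}_2\phi_1(A,B;C;x)&=\frac{(B,Ax)_\infty}{(C,x)_\infty}\,{}_2\phi_1(C/B,x;Ax;B),
\label{EqHeine}\\
{}_2\phi_1(A,B;C;x)&=\frac{(Ax)_\infty}{(x)_\infty}
\sum_{j=0}^\infty\frac{(A,C/B)_j}{(q,C,Ax)_j}(-Bx)^jq^{\binom j2}.
\label{EqJackson}
\end{align}
Take $C=0$ in \eqref{EqHeine}. To the resulting series ${}_2\phi_1(x,0;Ax;B)$
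apply the limit of \eqref{EqJackson} in which the second parameter tends to
zero. This gives
\begin{align}\label{EqLimit}
{}_2\phi_1(A,B;0;x)=\frac{(Ax,Bx)_\infty}{(x)_\infty}
\sum_{k=0}^\infty\frac{(x)_k\,(ABx)^kq^{k(k-1)}}{(q,Ax,Bx)_k}.
\end{align}
When $C/B=q^{-K}$ with $K$ a nonnegative integer, the sum in \eqref{EqJackson}
stops at $j=K$, and we simplify it with
\begin{align}\label{EqReverse}
(q^{-K})_j=(-1)^jq^{\binom j2-Kj}\frac{(q)_K}{(q)_{K-j}}\qquad(0\le j\le K).
\end{align}
Section 6 also needs Hall's transformation \cite[(III.10)]{GR}. With
$x=DE/(ABC)$ and $|x|,|B|<1$, it reads
\begin{align}\label{EqHall}
\sum_{n=0}^\infty\frac{(A,B,C)_n}{(q,D,E)_n}x^n
=\frac{(B,Ax,Cx)_\infty}{(D,E,x)_\infty}
\sum_{n=0}^\infty\frac{(D/B,E/B,x)_n}{(q,Ax,Cx)_n}B^n.
\end{align}

\subsection{Series with nonnegative coefficients}
We write $F\succeq G$ when every coefficient of $F-G$ is nonnegative. This
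relation is preserved by sums and by multiplication by a series $H\succeq0$. For
$c\ge1$ and $k\ge0$ we have $1/(q^c)_k\succeq1$ and $(1-q^c)/(1-q)\succeq1$. For
$0\le k\le n$ the Gaussian polynomial
\begin{align*}
\qbin nk=\frac{(q)_n}{(q)_k(q)_{n-k}}
\end{align*}
satisfies $\qbin nk\succeq1$, and for other $k$ we define it to be zero. The
$q$-Pascal rule gives
\begin{align}\label{EqPascal}
\qbin{n+1}{k}-\qbin nk=q^{n+1-k}\qbin{n}{k-1}\succeq0\qquad(n,k\ge0).
\end{align}

Our formulas will contain factors $1-q$ and $1-q^2$ that spoil termwise
positivity. The next proposition absorbs such a factor into a sum.

\begin{proposition}\label{PropParts}
Let $L\ge1$, $e\ge1$, and $c\ge0$ be integers. Suppose $f_L,f_{L+1},\dots$ are
power series in $q$ with $f_L\succeq0$ and $f_{N+1}\succeq f_N$ for all
$N\ge L$. Then
\begin{align*}
(1-q^e)\sum_{N=L}^\infty\frac{q^Nf_N}{(q^{N+c})_{e+1}}
\succeq\frac{q^Lf_L}{1-q^{L+c}}\succeq0.
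\end{align*}
\end{proposition}
\begin{proof}
Put
\begin{align*}
t_N=q^{-c}\left(\frac1{(q^{N+c})_e}-1\right).
\end{align*}
This is a power series divisible by $q^N$, and $t_N\succeq q^N/(1-q^{N+c})$.
Also
\begin{align*}
t_N-t_{N+1}=q^{-c}\,\frac{(1-q^{N+c+e})-(1-q^{N+c})}{(q^{N+c})_{e+1}}
=\frac{(1-q^e)q^N}{(q^{N+c})_{e+1}}.
\end{align*}
The left side of the asserted inequality therefore equals
\begin{align*}
\sum_{N=L}^\infty(t_N-t_{N+1})f_N=t_Lf_L+\sum_{N=L+1}^\infty t_N(f_N-f_{N-1})
\succeq t_Lf_L,
\end{align*}
and the result follows.
\end{proof}

The following is the unimodality theorem mentioned in the introduction.

\begin{theorem}[Chen, Ji, and Zang \cite{CJZ}]\label{TheoremCJZ}
For all $m\ge0$ and $n\ge0$ we have $N_S(m,n)\ge N_S(m+1,n)$.
\end{theorem}

\section{Generating function for the two-parameter spt-crank}

For integers $J\ge0$ we let
\begin{align}\label{EqG}
G_J(z;q)=\sum_{n=1}^\infty\frac{q^{(J+1)n}(q^{n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty},
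\end{align}
so that $G_0(z;q)=S(z;q)$. These series carry all of the dependence of
$\cS(a,b,z;q)$ on $z$.

\begin{proposition}\label{PropReduction}
For $r,s\ge0$, the coefficient of $a^rb^s$ in $\cS(a,b,z;q)$ is
\begin{align*}
\sum_{w=0}^{\min(r,s)}q^{r+s-w+\binom{r-w}2+\binom{s-w}2}
\qbin{r+s-w}{w}\qbin{r+s-2w}{r-w}\frac{G_{r+s-w}(z;q)}{(q)_{r+s-w}}.
\end{align*}
\end{proposition}
\begin{proof}
By \eqref{EqEuler},
\begin{align*}
\frac{(-aq^{n+1},-bq^{n+1})_\infty}{(abq^{n+1})_\infty}
=\sum_{u,v,w\ge0}
\frac{a^{u+w}b^{v+w}q^{\binom u2+\binom v2+(n+1)(u+v+w)}}{(q)_u(q)_v(q)_w}.
\end{align*}
Inserting this in \eqref{EqFamily} and summing over $n$ gives
\begin{align*}
\cS(a,b,z;q)=\sum_{u,v,w\ge0}
\frac{a^{u+w}b^{v+w}q^{\binom u2+\binom v2+u+v+w}}{(q)_u(q)_v(q)_w}\,G_{u+v+w}(z;q).
\end{align*}
It remains to set $u=r-w$ and $v=s-w$ and to use
$\frac{(q)_{u+v+w}}{(q)_u(q)_v(q)_w}=\qbin{u+v+w}{w}\qbin{u+v}{u}$.
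\end{proof}

The negative terms of one summand of \eqref{EqG} are cancelled by terms of other
summands. To make the cancellation visible, we regroup the series in terms of
the finite products
\begin{align}\label{EqW}
W_N(z;q)=\frac{(q)_{N-1}}{(zq,z^{-1}q)_N}\qquad(N\ge1).
\end{align}
From here on we often drop the arguments of $G_J$ and $W_N$.

\begin{proposition}\label{PropExpansion}
For every $J\ge0$,
\begin{align}\label{EqExpansion}
G_J=\sum_{k=0}^\infty\frac1{(q)_k}\sum_{N=J+k+1}^\infty q^{(k+1)N}W_N.
\end{align}
\end{proposition}
\begin{proof}
For $L\ge0$, the definition \eqref{EqG} gives
\begin{align*}
G_L-G_{L+1}
=\sum_{n=1}^\infty\frac{q^{(L+1)n}(q^{n})_\infty}{(zq^n,z^{-1}q^n)_\infty}
=\frac{q^{L+1}(q)_\infty}{(zq,z^{-1}q)_\infty}\,{}_2\phi_1(zq,z^{-1}q;0;q^{L+1}).
\end{align*}
We apply \eqref{EqLimit} with $A=zq$, $B=z^{-1}q$, and $x=q^{L+1}$, so that
$ABx=q^{L+3}$. This yields
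\begin{align*}
G_L-G_{L+1}
&=\frac{q^{L+1}(q)_L}{(zq,z^{-1}q)_{L+1}}
\sum_{k=0}^\infty\frac{(q^{L+1})_k\,q^{k(k+L+2)}}{(q,zq^{L+2},z^{-1}q^{L+2})_k}
=\sum_{k=0}^\infty\frac{q^{(k+1)(L+k+1)}}{(q)_k}W_{L+k+1}.
\end{align*}
Since $G_L$ is divisible by $q^{L+1}$, the sum of the left side over $L\ge J$
is $G_J$. On the right side we put $N=L+k+1$.
\end{proof}

\section{The finite products and their coefficients}

\subsection{Formulas for the coefficients}
Each $W_N$ is unchanged by $z\mapsto z^{-1}$, so it is enough to consider
nonnegative powers of $z$. For $m\ge0$ we write
\begin{align*}
\partial_mF=[z^m]F-[z^{m+2}]F.
\end{align*}
In the next two proofs we put $h_i=q^i(q^N)_i/(q)_i$ for $i\ge0$, and $h_{-1}=0$.
By \eqref{EqEuler},
\begin{align}\label{EqConvolution}
[z^m]W_N=(q)_{N-1}\sum_{j=0}^\infty h_jh_{j+m}.
\end{align}

\begin{proposition}\label{PropCoefficient}
For $N\ge1$ and $m\ge0$,
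\begin{align}\label{EqCoefficient}
[z^m]W_N=(1-q)\sum_{j=0}^\infty\qbin{N-1+m}{j+m}
\frac{q^{j(j+m+2)+m}}{(q)_j(q^{N+j})_2}.
\end{align}
In particular, $W_N/(1-q)\succeq0$.
\end{proposition}
\begin{proof}
Equation \eqref{EqConvolution} says that
\begin{align*}
[z^m]W_N=\frac{q^m(q)_{N-1+m}}{(q)_m}\,{}_2\phi_1(q^N,q^{N+m};q^{m+1};q^2).
\end{align*}
We apply \eqref{EqJackson}, where now $C/B=q^{1-N}$, and then \eqref{EqReverse}
with $K=N-1$. We obtain
\begin{align*}
{}_2\phi_1(q^N,q^{N+m};q^{m+1};q^2)
=\frac{1-q}{(q)_{N+1}}\sum_{j=0}^{N-1}
\frac{(q^N)_j}{(q^{N+2})_j}\cdot
\frac{(q)_{N-1}\,q^{j(j+m+2)}}{(q)_{N-1-j}(q)_j(q^{m+1})_j}.
\end{align*}
Now \eqref{EqCoefficient} follows from
\begin{align*}
\frac{(q^N)_j}{(q^{N+2})_j}=\frac{(q^N)_2}{(q^{N+j})_2},\qquad
(q)_{N-1}(q^N)_2=(q)_{N+1},\qquad
(q)_m(q^{m+1})_j=(q)_{j+m}.
\end{align*}
Every term of the sum in \eqref{EqCoefficient} has nonnegative coefficients,
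which gives the last assertion.
\end{proof}

As $N\to\infty$ the product $W_N$ becomes the generating function of the crank,
and \eqref{EqCoefficient} becomes a known series for its coefficients
(see \cite{Garvan1,JZ}). The differences $\partial_mW_N$ satisfy a formula of
the same shape.

\begin{proposition}\label{PropDifference}
For $N\ge2$ and $m\ge0$,
\begin{align}\label{EqDifference}
\frac{\partial_mW_N}{(q)_2}
=\qbin{N-1+m}{m}\frac{q^m}{(q^N)_2}
+\sum_{j=1}^\infty\frac{1-q^{m+1}}{(q)_j}\qbin{N-1+m}{j+m+1}
\frac{q^{j(j+m+4)+m}}{(q^{N+j-1})_3}.
\end{align}
In particular, $\partial_mW_N/(q)_2\succeq0$.
\end{proposition}
\begin{proof}
For $j\ge0$ we have
\begin{align*}
h_jh_{j+m}-h_{j-1}h_{j+m+1}
&=h_jh_{j+m}\left(1-\frac{(1-q^j)(1-q^{N+j+m})}{(1-q^{N+j-1})(1-q^{j+m+1})}\right)\\
&=h_jh_{j+m}\,\frac{q^j(1-q^{N-1})(1-q^{m+1})}{(1-q^{N+j-1})(1-q^{j+m+1})}.
\end{align*}
Summing over $j$ and using \eqref{EqConvolution}, we find that
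\begin{align*}
\partial_mW_N=\frac{q^m(q)_{N-1+m}}{(q)_m}\,{}_2\phi_1(q^{N-1},q^{N+m};q^{m+2};q^3).
\end{align*}
This time $C/B=q^{2-N}$, so \eqref{EqJackson} and \eqref{EqReverse} with
$K=N-2$ give
\begin{align*}
{}_2\phi_1(q^{N-1},q^{N+m};q^{m+2};q^3)
=\frac{(q)_2}{(q)_{N+1}}\sum_{j=0}^{N-2}
\frac{(q^{N-1})_j}{(q^{N+2})_j}\cdot
\frac{(q)_{N-2}\,q^{j(j+m+4)}}{(q)_{N-2-j}(q)_j(q^{m+2})_j}.
\end{align*}
We simplify with
\begin{align*}
\frac{(q^{N-1})_j}{(q^{N+2})_j}=\frac{(q^{N-1})_3}{(q^{N+j-1})_3},\qquad
(q)_{N-2}(q^{N-1})_3=(q)_{N+1},\qquad
(q)_m(q^{m+2})_j=\frac{(q)_{j+m+1}}{1-q^{m+1}}
\end{align*}
to reach
\begin{align*}
\frac{\partial_mW_N}{(q)_2}
=\sum_{j=0}^\infty\frac{1-q^{m+1}}{(q)_j}\qbin{N-1+m}{j+m+1}
\frac{q^{j(j+m+4)+m}}{(q^{N+j-1})_3}.
\end{align*}
The term with $j=0$ takes the form stated in \eqref{EqDifference} because
\begin{align*}
(1-q^{m+1})\qbin{N-1+m}{m+1}=(1-q^{N-1})\qbin{N-1+m}{m}.
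\end{align*}
For $j\ge1$ the product $(q)_j$ contains the factor $1-q$, and so
\begin{align}\label{EqAbsorb}
\frac{1-q^{m+1}}{(q)_j}\succeq0.
\end{align}
Thus every term on the right of \eqref{EqDifference} has nonnegative
coefficients.
\end{proof}

\subsection{Positivity of $G_J(z;q)$}
We now insert these formulas in \eqref{EqExpansion}. The denominator $(q)_k$
takes care of the terms with $k\ge1$, and Proposition \ref{PropParts} takes care
of the term with $k=0$.

\begin{proposition}\label{PropGPositive}
For $J\ge0$ and $m\in\Z$,
\begin{align}\label{EqGPositive}
[z^m]G_J\succeq\frac{q^{|m|+J+1}}{1-q^{J+1}}.
\end{align}
The coefficient of $z^mq^n$ in $G_J/(q)_J$ is positive if $n\ge|m|+J+1$ and is
zero otherwise.
\end{proposition}
\begin{proof}
By symmetry we may assume $m\ge0$. For $k\ge1$, Proposition
\ref{PropCoefficient} shows that
\begin{align*}
\frac{W_N}{(q)_k}=\frac{W_N}{1-q}\cdot\frac1{(q^2)_{k-1}}\succeq0.
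\end{align*}
Discarding these terms from \eqref{EqExpansion} and using \eqref{EqCoefficient},
we have
\begin{align*}
[z^m]G_J\succeq\sum_{N=J+1}^\infty q^N[z^m]W_N
=\sum_{j=0}^\infty\frac{q^{j(j+m+2)+m}}{(q)_j}
\left((1-q)\sum_{N=J+1}^\infty\frac{q^N}{(q^{N+j})_2}\qbin{N-1+m}{j+m}\right).
\end{align*}
By \eqref{EqPascal}, Proposition \ref{PropParts} applies to the expression in
parentheses, with $L=J+1$, $e=1$, $c=j$, and $f_N=\qbin{N-1+m}{j+m}$. That
expression is therefore $\succeq0$ for every $j$. For $j=0$ we have
$f_L\succeq1$, so it is $\succeq q^{J+1}/(1-q^{J+1})$. This proves
\eqref{EqGPositive}, and consequently
\begin{align*}
[z^m]\frac{G_J}{(q)_J}\succeq\frac{q^{m+J+1}}{(q)_{J+1}}\succeq\frac{q^{m+J+1}}{1-q}.
\end{align*}
On the other hand, in \eqref{EqG} each factor $z^{\pm1}$ comes with a positive
power of $q$, so $[z^m]G_J$ is divisible by $q^{m+J+1}$.
\end{proof}

\begin{proposition}\label{PropGMonotone}
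For $J\ge0$ and $m\ge0$ we have $\partial_mG_J/(q)_J\succeq0$.
\end{proposition}
\begin{proof}
For $J=0$ this follows from Theorem \ref{TheoremCJZ}, since $G_0=S$. Suppose
$J\ge1$. Every $N$ in \eqref{EqExpansion} is then at least $2$, and
\begin{align*}
\frac{\partial_mG_J}{(q)_J}
=\sum_{k=0}^\infty\frac{(q)_2}{(q)_J(q)_k}
\sum_{N=J+k+1}^\infty q^{(k+1)N}\,\frac{\partial_mW_N}{(q)_2}.
\end{align*}
The inner sums are $\succeq0$ by Proposition \ref{PropDifference}. For the
factor in front of them we have
\begin{align*}
\frac{(q)_2}{(q)_J(q)_k}=
\begin{cases}
\dfrac1{(q^3)_{J-2}(q)_k}&\text{if }J\ge2,\\[2.5ex]
\dfrac{1+q}{(q^2)_{k-1}}&\text{if }J=1\text{ and }k\ge1,
\end{cases}
\end{align*}
and both are $\succeq0$. Only the term with $J=1$ and $k=0$ remains. By
\eqref{EqDifference} it equals
\begin{align*}
&(1+q)q^m\left((1-q)\sum_{N=2}^\infty\frac{q^N}{(q^N)_2}\qbin{N-1+m}{m}\right)\\
&\quad+\sum_{j=1}^\infty\frac{(1-q^{m+1})q^{j(j+m+4)+m}}{(q)_j}
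\left((1-q^2)\sum_{N=2}^\infty\frac{q^N}{(q^{N+j-1})_3}\qbin{N-1+m}{j+m+1}\right).
\end{align*}
By \eqref{EqPascal} we may apply Proposition \ref{PropParts} with $L=2$ to both
expressions in large parentheses. In the first we take $e=1$ and $c=0$, and in
the second $e=2$ and $c=j-1$. Both are $\succeq0$, and \eqref{EqAbsorb}
completes the proof.
\end{proof}

\section{Proofs of the main theorems}

We treat the family first and then specialize it.

\begin{proof}[Proof of Theorem \ref{TheoremFamily}]
Proposition \ref{PropReduction} writes $\sum_{m,n}N_{\cS}(r,s,m,n)z^mq^n$ as a
sum over $0\le w\le\min(r,s)$. With $J=r+s-w$, the summand is $G_J/(q)_J$
multiplied by $q^{J+\binom{r-w}2+\binom{s-w}2}$ and by a polynomial in $q$ that
is $\succeq1$. By Proposition \ref{PropGPositive}, the coefficient of $z^mq^n$
in this summand is positive if
\begin{align*}
n\ge|m|+1+2(r+s-w)+\binom{r-w}2+\binom{s-w}2
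\end{align*}
and is zero otherwise. The right side is smallest at $w=\min(r,s)$, where it is
the bound stated in the theorem. This proves part (1).

The factors multiplying $G_J/(q)_J$ are $\succeq0$ and do not involve $z$. Hence
Proposition \ref{PropGMonotone} shows that $\partial_m$ of each summand is
$\succeq0$, which proves part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremM2}]
Comparing \eqref{EqS2} with \eqref{EqFamily} shows that
$S2(z;q)=\cS(q^{-1},0,z;q^2)$, and so
\begin{align*}
N_{S2}(m,n)=\sum_{\substack{r\ge0\\ r\equiv n\!\!\pmod 2}}
N_{\cS}\left(r,0,m,\frac{n+r}2\right).
\end{align*}
By Theorem \ref{TheoremFamily}(1), every summand is nonnegative, and the summand
indexed by $r$ is positive exactly when
$\frac{n+r}2\ge|m|+1+2r+\binom r2$, that is, when
\begin{align*}
n\ge2|m|+2+r(r+2).
\end{align*}
In particular the sum has finitely many nonzero terms. The least admissible $r$
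is $0$ for even $n$ and $1$ for odd $n$, which gives part (1). Part (2) follows
by applying Theorem \ref{TheoremFamily}(2) to each summand.
\end{proof}

\section{Moments of the rank and crank}

We prove Theorem \ref{TheoremMoments} together with its two-parameter version.
The rank generating function of overpartition pairs (see \cite{BLO}) and the
corresponding residual crank generating function are
\begin{align*}
\mathcal{R}(a,b,z;q)
&=\sum_{n=0}^\infty\frac{q^n\prod_{i=0}^{n-1}(a+q^i)(b+q^i)}{(zq,z^{-1}q)_n}
=\sum_{r,s,m,n}N(r,s,m,n)a^rb^sz^mq^n,\\
\mathcal{C}(a,b,z;q)
&=\frac{(q,-aq,-bq)_\infty}{(zq,z^{-1}q,abq)_\infty}
=\sum_{r,s,m,n}M(r,s,m,n)a^rb^sz^mq^n.
\end{align*}
The cases of the next identity that belong to $S$ and $S2$ are in \cite{AGL} and
\cite{GJS}.

\begin{proposition}\label{PropRankCrank}
We have
\begin{align*}
\mathcal{C}(a,b,z;q)-\mathcal{R}(a,b,z;q)=(z-2+z^{-1})\,\cS(a,b,z;q).
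\end{align*}
\end{proposition}
\begin{proof}
The coefficients are polynomials in $a$ and $b$, so we may assume $ab\ne0$. In
\eqref{EqHall} take $A=z$, $B=abq$, $C=z^{-1}$, $D=-aq$, and $E=-bq$, so that
$x=q$. The right side becomes $\mathcal{R}/\mathcal{C}$. Therefore
\begin{align*}
\mathcal{R}(a,b,z;q)=\mathcal{C}(a,b,z;q)
\sum_{n=0}^\infty\frac{(z,z^{-1},abq)_n}{(q,-aq,-bq)_n}q^n.
\end{align*}
The term $n=0$ contributes $\mathcal{C}$. For $n\ge1$, the contribution is
$(1-z)(1-z^{-1})$ times the $n$th summand of \eqref{EqFamily}.
\end{proof}

For $\varphi:\Z\to\mathbb{R}$ we write
$\delta\varphi(m)=\varphi(m+1)-2\varphi(m)+\varphi(m-1)$, so that $\varphi$ is
convex exactly when $\delta\varphi\ge0$.

\begin{theorem}\label{TheoremConvex}
For $r,s,n\ge0$ and any $\varphi:\Z\to\mathbb{R}$,
\begin{align}\label{EqConvex}
\sum_m\varphi(m)\bigl(M(r,s,m,n)-N(r,s,m,n)\bigr)
=\sum_m\delta\varphi(m)\,N_{\cS}(r,s,m,n).
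\end{align}
If $\varphi$ is convex, then this quantity is nonnegative.
\end{theorem}
\begin{proof}
In Proposition \ref{PropRankCrank} take the coefficient of $a^rb^sq^n$, which is
a Laurent polynomial in $z$, and apply the linear map $z^m\mapsto\varphi(m)$.
This gives \eqref{EqConvex}. The last assertion follows from Theorem
\ref{TheoremFamily}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMoments}]
The series $\mathcal{R}(q^{-1},0,z;q^2)$ and $\mathcal{C}(q^{-1},0,z;q^2)$ are
\eqref{EqM2Rank} and \eqref{EqM2Crank}. The argument just given therefore yields
\begin{align}\label{EqConvexM2}
\sum_m\varphi(m)\bigl(M2(m,n)-N2(m,n)\bigr)=\sum_m\delta\varphi(m)\,N_{S2}(m,n),
\end{align}
and the first inequality follows from Theorem \ref{TheoremM2}(1). For
$\rho\ge1$ the function $\varphi(m)=\max(m,0)^\rho$ is convex and has
$\delta\varphi(0)=1$. The right side of \eqref{EqConvexM2} is then at least
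$N_{S2}(0,n)$, which is positive for even $n\ge2$ and for odd $n\ge5$.
\end{proof}

\section{Additional results}

We close with two further consequences. The first restates the monotonicity in
our main theorems as a comparison of tails, in which the boundary value is
counted with half weight.

\begin{theorem}
For $k\ge1$ and $r,s,n\ge0$,
\begin{align*}
\frac12M(r,s,k,n)+\sum_{m>k}M(r,s,m,n)\ge\frac12N(r,s,k,n)+\sum_{m>k}N(r,s,m,n).
\end{align*}
The same inequality holds with $M2(m,n)$ and $N2(m,n)$ in place of $M(r,s,m,n)$
and $N(r,s,m,n)$.
\end{theorem}
\begin{proof}
Let $\varphi(m)$ be $0$, $1$, or $2$ according as $m<k$, $m=k$, or $m>k$. Then
$\delta\varphi(k-1)=1$, $\delta\varphi(k+1)=-1$, and $\delta\varphi$ vanishes
elsewhere. By \eqref{EqConvex}, twice the difference of the two sides is
\begin{align*}
N_{\cS}(r,s,k-1,n)-N_{\cS}(r,s,k+1,n),
\end{align*}
which is nonnegative by Theorem \ref{TheoremFamily}(2). For the last assertion
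we use \eqref{EqConvexM2} and Theorem \ref{TheoremM2}(2).
\end{proof}

The second shows that nonnegativity does not depend on the particular products
in \eqref{EqFamily}.

\begin{theorem}
If $\Phi(t,q)$ is any power series in $t$ and $q$ with nonnegative coefficients,
then
\begin{align*}
\sum_{n=1}^\infty\frac{q^n(q^{n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty}\,\Phi(q^n,q)
\succeq0.
\end{align*}
\end{theorem}
\begin{proof}
Write $\Phi(t,q)=\sum_{J\ge0}c_J(q)t^J$, where $c_J(q)\succeq0$. The series in
question is $\sum_{J\ge0}c_J(q)G_J(z;q)$, and $G_J\succeq0$ by
\eqref{EqGPositive}.
\end{proof}

\end{document}
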